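\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Entire functions of small order and their derivatives]{The characteristics of an entire function of small order and of its derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayman proved that a transcendental entire function $f$ of lower order zero satisfies $\liminf_{r\to\infty}T(r,f)/T(r,f')\le 1$. Toppila asked whether this remains true for all functions whose order is less than some positive constant. Counterexamples to the inequality were previously known only for orders greater than $1/2$.

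We answer the question in the negative by constructing counterexamples of every finite positive order. We also show that the lower limit can exceed~$1$ by at most $e^{-a/\lambda}$, where $a>0$ is an absolute constant, when the lower order $\lambda$ is small.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f$ is a transcendental entire function. Its {\it Nevanlinna characteristic} is
\[
T(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta,\;\;r>0,
\]
and its {\it order} and {\it lower order} are the upper and lower limits of $\log T(r,f)/\log r$ as $r\to\infty$. We use the standard notation of value distribution theory, for which we refer to~\cite{H64}.

The lemma on the logarithmic derivative gives $T(r,f')\le(1+o(1))T(r,f)$ outside a small set of radii. The problem of finding an estimate in the other direction goes back to Nevanlinna (see \cite{T77} and \cite[Problem~1.21]{HL}), and concerns the quantity
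\[
\beta(f)=\liminf_{r\to\infty}\frac{T(r,f)}{T(r,f')}.
\]
Hayman~\cite{H65} showed that
\begin{equation}\label{beta}
\beta(f)\le 1
\end{equation}
if $f$ has lower order zero, and Hayman and Miles~\cite{HM} showed that $\beta(f)\le 2e$ without any restriction on growth. The first function for which \eqref{beta} fails was found by Toppila~\cite{T77}. It has order~$1$ and satisfies $\beta(f)\ge 1+7/10^7$. Toppila then posed the following question; see \cite[Problem~2.69]{HL}.
\begin{quote}
{\it Is there a constant $d>0$ such that \eqref{beta} holds for every transcendental entire function of order less than $d$?}
\end{quote}
Langley~\cite{L93} constructed functions of every order greater than $1/2$ with $\beta(f)>1$, so such a constant could be at most $1/2$.

There is a natural obstacle at order $1/2$. One makes $T(r,f)$ larger than $T(r,f')$ by arranging that $f$ stays close to a large constant in a region where $f'$ is much smaller. If the order is less than $1/2$, however, then by the $\cos\pi\rho$ theorem there are arbitrarily large circles on which the minimum modulus of $f'$ exceeds a fixed power of its maximum modulus. In spite of this, the answer to Toppila's question is negative.

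\begin{theorem}\label{main}
Let $0<\rho<\infty$. There exist an entire function $f$ and $\eta>0$ such that
\[
0<\liminf_{r\to\infty}\frac{T(r,f)}{r^\rho}\le\limsup_{r\to\infty}\frac{T(r,f)}{r^\rho}<\infty
\]
and
\[
\liminf_{r\to\infty}\frac{T(r,f)}{T(r,f^{(p)})}\ge 1+\eta,\;\;\text{for }p=1,2,\ldots.
\]
In particular, $f$ has order $\rho$ and $\beta(f)>1$.
\end{theorem}

{\it Remark.} For these functions the second fundamental theorem is not an asymptotic equality along any sequence of radii. Indeed, if $a_1,\ldots,a_q\in\C$ are distinct, then $\sum_j m(r,a_j,f)\le m(r,0,f')+O(\log r)$; see \cite[Chapter~2]{H64}. Hence
\[
m(r,f)+\sum_{j=1}^q m(r,a_j,f)+N(r,0,f')\le\Big(1+\frac1{1+\eta}+o(1)\Big)T(r,f)\;\;\text{as }r\to\infty.
\]

We do not estimate the value of $\eta$ given by our construction. The next result, which is a quantitative form of Hayman's theorem, shows that $\eta$ has to be extremely small when $\rho$ is small.

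\begin{theorem}\label{upper}
There are absolute constants $a>0$ and $\lambda_0>0$ such that, if $0<\lambda\le\lambda_0$ and $f$ is a transcendental entire function of lower order less than~$\lambda$, then
\[
\beta(f)\le 1+e^{-a/\lambda}.
\]
\end{theorem}

In our examples the regions where $f$ is nearly constant are bounded, and the difficulty is to make every large circle meet one of them while using very few zeros. To describe how this is done, let $u$ be a continuous function with values in $[-\infty,\infty)$. We say that a bounded open set $\Omega$ {\it traps} a point $z\in\Omega$ for $u$, with {\it depth} $\eta>0$, if
\[
u(z)+\eta<\min_{\partial\Omega}u,
\]
and that $z$ is {\it trapped} for $u$ if there are such $\Omega$ and $\eta$. By an {\it atomic measure} we mean a finite sum $\mu$ of positive point masses in $\C$. We write $\|\mu\|$ for its total mass and, for $\gamma\in\C$, we put
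\[
u_{\gamma,\mu}(z)=\re(\gamma z)+\int\log|z-\zeta|\,d\mu(\zeta).
\]
When $|\gamma|=1$, a single point mass produces a set of trapped points whose diameter is proportional to that mass. The main step in the proof of Theorem~\ref{main} is to show that many point masses together can do arbitrarily better.

\begin{theorem}\label{key}
Let $c>0$ and $|\gamma|=1$. There is an atomic measure $\mu$ with $\|\mu\|\le c$ such that each line $\re z=x$, where $0\le x\le1$, contains a point that is trapped for $u_{\gamma,\mu}$.
\end{theorem}

The closest result known to us is that of Anderson and Eiderman~\cite{AE} on a problem of Macintyre and Fuchs. They showed that the set where the Cauchy transform of $N$ point masses exceeds~$1$ in modulus can be larger than the total mass, in one-dimensional content, by a factor of order $\sqrt{\log N}$. As in their work, our gain builds up over many scales. Here, though, the Cauchy transform has to cancel the constant $\gamma$ accurately enough to create closed level curves, and we achieve this by an argument in which any configuration is used to build a more economical one.

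Section~\ref{basics} collects the properties of trapped points that we need, and Section~\ref{keyproof} contains the proof of Theorem~\ref{key}. In Section~\ref{model} we use that theorem to build a self-similar subharmonic function with a trapped point on every circle about the origin, and in Section~\ref{mainproof} we pass from this model to an entire function. Theorem~\ref{upper} is proved in Section~\ref{upperproof}, which is independent of the other sections.

\section{Basic properties of trapped points}\label{basics}

We write $D(a,r)=\{z:|z-a|<r\}$. Suppose that $\Omega$ traps $z$ for $u$ with depth $\eta$. The following two facts are immediate from the definition.
\begin{itemize}
\item[(T1)] The set $\Omega$ also traps all points near $z$, with the same depth.
\item[(T2)] If $\kappa>0$, $A\in\R$, and $E$ is real and continuous with $|E|\le\kappa\eta/4$ on $\overline\Omega$, then $\Omega$ traps $z$ for $\kappa u+A+E$ with depth $\kappa\eta/2$.
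\end{itemize}

We say that an atomic measure $\mu$ {\it covers} a set $X\subset\R$ for $\gamma$ if each line $\re z=x$, where $x\in X$, contains a point that is trapped for $u_{\gamma,\mu}$. A number $c>0$ is {\it admissible} if, for every $\gamma$ with $|\gamma|=1$, some atomic measure of mass at most~$c$ covers $[0,1]$ for $\gamma$. Thus Theorem~\ref{key} states that every $c>0$ is admissible.

The number $4$ is admissible. For if $\mu$ is the mass $4$ at the origin, then $u_{\gamma,\mu}\le1$ on $[0,1]$, whereas $u_{\gamma,\mu}\ge4\log3-3>1$ on $\partial D(0,3)$.

Our first lemma makes the definition uniform in $\gamma$.

\begin{lemma}\label{uniform}
Let $c$ be admissible. There exist $R>1$ and $\eta>0$ with the following property. For each $\gamma$ with $|\gamma|\le1$ there is an atomic measure $\mu_\gamma$ in $D(0,R)$, of mass exactly $c$, such that each line $\re z=x$, $0\le x\le1$, contains a point trapped for $u_{\gamma,\mu_\gamma}$ with depth $\eta$ by a set $\Omega$ satisfying
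\[
\overline\Omega\subset D(0,R)\quad\text{and}\quad\min_{\partial\Omega}u_{\gamma,\mu_\gamma}\ge-R.
\]
\end{lemma}

\begin{proof}
Fix $\gamma_0$ with $|\gamma_0|\le1$. Some atomic measure $\mu$ with $\|\mu\|\le c$ covers $[0,1]$ for $\gamma_0$. Indeed, if $\gamma_0\ne0$ we multiply a measure for $\gamma_0/|\gamma_0|$ by $|\gamma_0|$, and if $\gamma_0=0$ we take the mass $c$ at the origin. By (T1) and the compactness of $[0,1]$, finitely many sets $\Omega$ and a single depth serve for all $x$.

Now add the mass $c-\|\mu\|$ at a distant point. On these sets its potential is as close to a constant as we please, so by (T2) we may assume that $\|\mu\|=c$. By (T2) again, the same measure and the same sets serve, with half the depth, for all $\gamma$ in a neighbourhood of $\gamma_0$.

Finitely many of these neighbourhoods cover the closed unit disc. So only finitely many pairs $(\mu,\Omega)$ are needed, and for each of them the potential of $\mu$ is finite and continuous on $\partial\Omega$. The existence of $R$ and $\eta$ follows.
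\end{proof}

Next we show that well separated copies of these measures can be superposed. Each copy feels the others only through a change in the value of $\gamma$.

\begin{lemma}\label{superpose}
Let $c$ be admissible. There exists $\delta=\delta(c)>0$ with the following property. Let $z_1,\ldots,z_N\in\C$ be distinct, let $m_1,\ldots,m_N\in[c/2,2c]$, let $\gamma\in\C$, and put
\begin{equation}\label{gammaj}
\gamma_j=\gamma+\sum_{l\ne j}\frac{m_l}{z_j-z_l}.
\end{equation}
Suppose that
\[
c|\gamma_j|\le m_j\quad\text{and}\quad\sum_{l\ne j}\frac1{|z_j-z_l|^2}\le\delta,\;\;\text{for }j=1,\ldots,N.
\]
Then some atomic measure of mass $\sum_jm_j$ covers $\bigcup_j[\re z_j,\re z_j+1]$ for $\gamma$.
\end{lemma}

\begin{proof}
Take $R$ and $\eta$ from Lemma~\ref{uniform}, and choose $\delta$ so that $4R^2\delta\le1/4$ and $8cR^2\delta\le\eta/8$. Put
\[
\nu_j=\frac{m_j}{c}\,\mu_{c\gamma_j/m_j}.
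\]
Then $\|\nu_j\|=m_j$, and each line $\re w=x$, $0\le x\le1$, contains a point trapped for $u_{\gamma_j,\nu_j}$, with depth $\eta/2$, by a set whose closure lies in $D(0,R)$. Let $\mu$ be the sum over $j$ of the translates of $\nu_j$ by $z_j$.

If $w,\zeta\in D(0,R)$ and $l\ne j$, then $|w-\zeta|\le\frac12|z_j-z_l|$, so
\[
\left|\log|z_j+w-z_l-\zeta|-\log|z_j-z_l|-\re\frac{w-\zeta}{z_j-z_l}\right|\le\frac{4R^2}{|z_j-z_l|^2}.
\]
We integrate with respect to $\nu_l(\zeta)$ and sum over $l\ne j$. This gives
\[
u_{\gamma,\mu}(z_j+w)=u_{\gamma_j,\nu_j}(w)+A_j+E_j(w),\;\;\text{for }|w|<R,
\]
where $A_j$ is constant and $|E_j|\le8cR^2\delta\le\eta/8$. The result follows from (T2).
\end{proof}

\section{Proof of Theorem~\ref{key}}\label{keyproof}

In Lemma~\ref{superpose} the $j$th copy needs only the mass $c|\gamma_j|$. We shall see that the average of the $\gamma_j$, weighted by mass, is exactly $\gamma$. The length covered per unit of mass is $1/(c|\gamma_j|)$, and $1/|z|$ is strictly subharmonic away from $0$. So there is a saving if the $\gamma_j$ are spread about $\gamma$ with no preferred direction. The points given by the next lemma have this effect.

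\begin{lemma}\label{points}
Let $k\ge1$ and $n\ge2$ be integers, and let $N=kn^2$. There are points $z_1,\ldots,z_N$, whose real parts are $N$ consecutive integers, such that
\begin{equation}\label{rows}
\sum_{l\ne j}\frac1{|z_j-z_l|}\le\frac8k\quad\text{and}\quad\sum_{l\ne j}\frac1{|z_j-z_l|^2}\le\frac8n,\;\;\text{for }j=1,\ldots,N,
\end{equation}
and such that the numbers $s_j=\sum_{l\ne j}1/(z_j-z_l)$ satisfy
\begin{equation}\label{isotropy}
\sum_j|s_j|^2-3\Big|\sum_js_j^2\Big|\ge\frac{N}{5k^2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the tilted square array
\[
B=\{k(n+i)(p+iq):p,q=0,\ldots,n-1\}.
\]
Its real parts are $k(np-q)$, and $np-q$ runs once through $n^2$ consecutive integers. Let the $z_j$ be the points of the $k$ translates $B+\nu(1+iY)$, $\nu=0,\ldots,k-1$, where $Y>0$ is large. Their real parts are then $N$ consecutive integers.

There are $8\ell$ pairs $(p,q)\in\Z^2$ with $\max\{|p|,|q|\}=\ell$. So, for $z\in B$,
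\[
\sum_{z'\in B\setminus\{z\}}\frac1{|z-z'|}\le\sum_{\ell=1}^{n-1}\frac{8\ell}{kn\ell}<\frac8k.
\]
This gives the first inequality in \eqref{rows} when $Y$ is large. The second follows, since any two of the points are then at least $kn$ apart.

For $z\in B$, put $s(z)=\sum_{z'\in B\setminus\{z\}}1/(z-z')$. The rotation through $\pi/2$ about the centre $z_*$ of $B$ preserves $B$ and multiplies $s$ by $-i$, so $\sum_{z\in B}s(z)^2=0$. On grouping the terms in pairs we also obtain
\[
\sum_{z\in B}(z-z_*)s(z)=\tfrac12n^2(n^2-1).
\]
Since $|z-z_*|\le kn^2/\sqrt2$ on $B$, the mean of $|s|$ over $B$ is at least $(1-n^{-2})/(\sqrt2k)\ge1/(2k)$. Hence the mean of $|s|^2$ is at least $1/(4k^2)$. As $Y\to\infty$, each $s_j$ tends to the value of $s$ at the corresponding point of $B$, so \eqref{isotropy} holds for large~$Y$.
\end{proof}

\begin{lemma}\label{improve}
There is an absolute constant $t_0>0$ such that, if $c$ is admissible, $k$ is a positive integer and $t=c/k\le t_0$, then $c(1-t^2/40)$ is admissible.
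\end{lemma}

\begin{proof}
We assume that $t_0\le1/32$. All implied constants in this proof are absolute. Let $|\gamma|=1$, choose $n\ge2$ with $8/n\le\delta(c)$, and take the points $z_j$ of Lemma~\ref{points}.

For $(m_j)\in[0,2c]^N$, define $\gamma_j$ by \eqref{gammaj} and write $\gamma_j=\gamma(1+e_j)$. Then
\begin{equation}\label{ej}
e_j=\bar\gamma\sum_{l\ne j}\frac{m_l}{z_j-z_l}\quad\text{and}\quad|e_j|\le16t\le\tfrac12,
\end{equation}
by \eqref{rows}. So the continuous map $(m_j)\mapsto(c|\gamma_j|)$ sends the cube $[0,2c]^N$ into itself, and it has a fixed point. From now on $(m_j)$ denotes this fixed point, so that
\begin{equation}\label{fixed}
m_j=c|\gamma_j|=c|1+e_j|\in[c/2,2c].
\end{equation}
Thus $m_j=c(1+O(t))$, and \eqref{rows} and \eqref{ej} give
\begin{equation}\label{ej2}
e_j=\bar\gamma cs_j+O(t^2),\;\;\text{where }|cs_j|\le8t.
\end{equation}
Moreover $\sum_jm_je_j=0$, because $m_jm_l/(z_j-z_l)$ changes sign when $j$ and $l$ are interchanged.

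We now use the expansion
\[
\frac1{|1+w|}=1-\re w+\tfrac14\big(|w|^2+3\re w^2\big)+O(|w|^3),\;\;\text{for }|w|\le\tfrac12.
\]
By \eqref{fixed}, \eqref{ej2} and \eqref{isotropy},
\begin{align*}
Nc=\sum_j\frac{m_j}{|1+e_j|}
&=\sum_jm_j+\frac{c^3}4\sum_j\big(|s_j|^2+3\re(\bar\gamma^2s_j^2)\big)+O(Nct^3)\\
&\ge\sum_jm_j+\frac{Nct^2}{20}+O(Nct^3).
\end{align*}
Hence $\sum_jm_j\le Nc(1-t^2/40)$, provided that $t_0$ is small enough.

By Lemma~\ref{superpose}, an atomic measure $\mu$ of mass $\sum_jm_j$ covers an interval $[x_0,x_0+N]$ for $\gamma$. Let $\mu'$ be the image of $\mu/N$ under $z\mapsto(z-x_0)/N$. Then $u_{\gamma,\mu}(x_0+Nw)$ and $Nu_{\gamma,\mu'}(w)$ differ by a constant. So $\mu'$ covers $[0,1]$ for $\gamma$, and $\|\mu'\|\le c(1-t^2/40)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Fix an integer $k\ge4/t_0$, and define
\[
c_0=4\quad\text{and}\quad c_{j+1}=c_j\Big(1-\frac{c_j^2}{40k^2}\Big),\;\;\text{for }j\ge0.
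\]
By Lemma~\ref{improve}, every $c_j$ is admissible. Since $c_j$ decreases to $0$, every positive number is admissible.
\end{proof}

\section{A self-similar subharmonic function}\label{model}

In this section we fix $0<\rho<1$ and consider functions of the form
\begin{equation}\label{vdef}
v(z)=\sum_{j\in\Z}\sum_{l=1}^{N}\alpha_lb^j\log\Big|1-\frac z{a_l\omega^j}\Big|,
\end{equation}
where $|\omega|>1$, $b=|\omega|^\rho$, $\alpha_l>0$ and $a_l\ne0$. Let $Z$ be the set of all the points $a_l\omega^j$. Since $1<b<|\omega|$, the series converges locally uniformly in $\C\setminus(Z\cup\{0\})$. The function $v$ is harmonic there, tends to $-\infty$ at each point of $Z$, and satisfies
\begin{equation}\label{self}
v(\omega z)=b\,v(z).
\end{equation}
Subharmonic functions with this symmetry are a familiar source of examples in the study of the minimum modulus; see~\cite{F94}, for instance. The one that we need is given by the following result.

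\begin{theorem}\label{modelthm}
There are a function $v$ of the form \eqref{vdef}, finitely many open sets $\Omega_\nu$ with $\overline{\Omega}_\nu\subset D(1,\frac12)$, and numbers $L_\nu$, such that
\begin{itemize}
\item[(a)] $0<L_\nu<\min_{\partial\Omega_\nu}v$, for each $\nu$;
\item[(b)] for each $t\in[1,|\omega|]$ there exist $\nu$ and $z\in\Omega_\nu$ with $|z|=t$ and $v(z)<L_\nu$.
\end{itemize}
\end{theorem}

We shall take
\begin{equation}\label{omega}
h=1/n^2\quad\text{and}\quad\omega=\exp(h+2\pi i/n),
\end{equation}
where $n$ is a large integer, so that the powers of $\omega$ are evenly spread in logarithmic coordinates.

\begin{lemma}\label{lattice}
There exists $S=S(\rho)$ such that, for all $n\ge2$,
\begin{equation}\label{S}
|1-\omega^j|\ge\frac1{Sn},\;\;\text{for }j\ne0,\quad\text{and}\quad h\sum_{j\ne0}\frac{b^j}{|1-\omega^j|}\le S.
\end{equation}
Also,
\begin{equation}\label{riemann}
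h\sum_{j\ne0}b^j\log|1-\omega^{-j}|\to\frac1{\rho^2}\;\;\text{as }n\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
If $|j|>n^2$, then $|1-\omega^j|\ge\frac12\max\{1,e^{jh}\}$. These values of $j$ therefore contribute at most $2/\rho+2/(1-\rho)$ to the left side of the second inequality in \eqref{S}.

If $0<|j|\le n^2$, write $j=pn+q$, where $|q|\le n/2$ and $|p|\le n$. Then $\omega^j=e^s$, where $s=p/n+q/n^2+2\pi iq/n$ satisfies $|\re s|\le1$ and $|\im s|\le\pi$. Hence, for an absolute constant $C$,
\[
|1-\omega^j|\ge\frac{|s|}C\ge\frac{|p|+|q|}{2Cn}.
\]
Here $b^j\le e$, and for each $\ell=1,\ldots,2n$ there are at most $4\ell$ pairs with $|p|+|q|=\ell$. So these values of $j$ contribute at most $16eC$, and \eqref{S} follows.

The logarithms of the numbers $\omega^j$ form the lattice generated by $1/n$ and $h+2\pi i/n$, whose cells have area $2\pi h$ and diameter $O(1/n)$. So the left side of \eqref{riemann} is a Riemann sum for
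\[
\frac1{2\pi}\int_{-\infty}^\infty\int_0^{2\pi}e^{\rho x}\log|1-e^{-x-iy}|\,dy\,dx=\int_{-\infty}^0|x|e^{\rho x}\,dx=\frac1{\rho^2}.
\]
The integrand decays exponentially as $|x|\to\infty$, so only its singularity needs attention. If $\eps$ is small and $|1-\omega^j|<\eps$, then $\big|\log|1-\omega^{-j}|\big|\le\sqrt\eps/|1-\omega^j|$. By \eqref{S}, such terms contribute at most $S\sqrt\eps$, for every $n$. This proves \eqref{riemann}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modelthm}]
Put $c=1/S$. By Theorem~\ref{key}, $c$ is admissible, and we take $R$ and $\eta$ from Lemma~\ref{uniform}. These numbers do not depend on $n$, and neither do the implied constants below. Let
\[
\gamma=ch\sum_{j\ne0}\frac{b^j}{1-\omega^j},
\]
so that $|\gamma|\le1$, by \eqref{S}. With $\mu=\mu_\gamma$, define
\[
v(z)=\sum_{j\in\Z}b^j\int\log\big|1-ze^{-h\zeta}\omega^{-j}\big|\,d\mu(\zeta).
\]
This function has the form \eqref{vdef}.

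Let $z=e^{hw}$ and $\xi=h(w-\zeta)$, where $w,\zeta\in D(0,R)$. For $j=0$ the integrand is
\[
\log|1-e^\xi|=\log h+\log|w-\zeta|+O(h).
\]
For $j\ne0$ we have $(e^\xi-1)/(1-\omega^j)=O(1/n)$, by \eqref{S}, so for large $n$ the integrand is
\begin{align*}
\log|1-e^\xi\omega^{-j}|&=\log|1-\omega^{-j}|+\log\Big|1+\frac{e^\xi-1}{1-\omega^j}\Big|\\
&=\log|1-\omega^{-j}|+\re\frac{\xi}{1-\omega^j}+O\Big(\frac h{n|1-\omega^j|}\Big).
\end{align*}
On integrating and summing, and using \eqref{S} and $\|\mu\|=c$, we find that
\begin{equation}\label{local}
v(e^{hw})=u_{\gamma,\mu}(w)+A_n+O(1/n),\;\;\text{for }|w|<R,
\end{equation}
where
\[
A_n=c\log h+c\sum_{j\ne0}b^j\log|1-\omega^{-j}|-\re\Big(\frac\gamma c\int\zeta\,d\mu(\zeta)\Big).
\]
The last term has modulus at most $R$, so $A_n\sim cn^2/\rho^2\to\infty$, by \eqref{riemann}.

Now fix $n$ so large that the error term in \eqref{local} has modulus at most $\eta/4$, that $A_n>R+\eta$, and that $w\mapsto e^{hw}$ maps $D(0,R)$ univalently into $D(1,\frac12)$. This map takes the line $\re w=x$ to the circle $|z|=|\omega|^x$. So, by Lemma~\ref{uniform} and (T2), each circle $|z|=t$, $1\le t\le|\omega|$, contains a point $z$ trapped for $v$ by a set $\Omega$ such that $\overline\Omega\subset D(1,\frac12)$ and $\min_{\partial\Omega}v>0$. Choose $L>0$ with $v(z)<L<\min_{\partial\Omega}v$. The same pair $(\Omega,L)$ serves for all nearby values of $t$, so finitely many pairs suffice.
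\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Suppose first that $0<\rho<1$, and let $v$, $\Omega_\nu$ and $L_\nu$ be as in Theorem~\ref{modelthm}. We begin with an entire function $g$ for which $\log|g|$ is close to $v$. We then add large constants to $g$ near the trapped points, by the standard device of solving a $\bar\partial$-equation. This increases the characteristic of the function, while the derivatives remain controlled by~$v$.

In the notation of \eqref{vdef}, put
\[
g(z)=\prod_{j=0}^\infty\prod_{l=1}^N\Big(1-\frac z{a_l\omega^j}\Big)^{\lfloor\alpha_lb^j\rfloor}.
\]
The product converges because $b<|\omega|$. Note that $v^+=\max\{v,0\}$ is finite and continuous in $\C\setminus\{0\}$.

\begin{lemma}\label{glemma}
As $k\to\infty$,
\begin{itemize}
\item[(a)] $b^{-k}\log|g(\omega^kz)|\to v(z)$ locally uniformly in $\C\setminus(Z\cup\{0\})$;
\item[(b)] $b^{-k}\log^+|g(\omega^kz)|\to v^+(z)$ locally uniformly in $\C\setminus\{0\}$.
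\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $|z|$ is large and that $z$ has distance at least $1$ from $Z$. In the series for $v(z)-\log|g(z)|$, the terms with $j<0$ have sum $O(\log|z|)$. The terms with $j\ge0$ have coefficients in $[0,1)$. Of these, $O(\log|z|)$ have $|a_l\omega^j|\le2|z|$, and each such term is $O(\log|z|)$; the others have sum $O(1)$. Thus
\[
\log|g(z)|=v(z)+O\big((\log|z|)^2\big),
\]
and (a) follows from \eqref{self} and the fact that $\omega Z=Z$.

Each point of $Z$ is the centre of a closed disc on which $v<0$ and whose boundary misses $Z$. For large $k$ we have $|g(\omega^kz)|<1$ on this disc, by (a) and the maximum principle. Together with (a), this gives (b).
\end{proof}

Choose $\sigma>0$ such that $L_\nu+2\sigma<\min_{\partial\Omega_\nu}v$ for all $\nu$. Then
\[
K_\nu=\{z\in\Omega_\nu:v(z)\le L_\nu+2\sigma\}
\]
is compact. Let $\chi_\nu:\C\to[0,1]$ be a smooth function, with compact support in $\Omega_\nu$, which equals~$1$ in a neighbourhood of $K_\nu$. Then
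\begin{equation}\label{grad}
v>L_\nu+2\sigma\;\;\text{on }\supp\nabla\chi_\nu.
\end{equation}
For $j_0\in\N$, we define the locally finite sum
\[
H(z)=\sum_{j\ge j_0}\sum_\nu\exp(b^jL_\nu)\,\chi_\nu(\omega^{-j}z).
\]

\begin{lemma}\label{flemma}
If $j_0$ is large enough, then there is an entire function $f$ such that
\begin{equation}\label{fH}
\tfrac12|g(z)|\le|f(z)-H(z)|\le\tfrac32|g(z)|,\;\;\text{for }z\in\C.
\end{equation}
\end{lemma}

\begin{proof}
Denote the terms of $H$ by $H_{j\nu}$. By \eqref{grad} and Lemma~\ref{glemma}(a), if $j$ is large, then $|g|\ge\exp(b^j(L_\nu+\sigma))$ on $\supp\nabla H_{j\nu}$. So $\psi_{j\nu}=(\bar\partial H_{j\nu})/g$, taken to be zero off this set, is a smooth function supported in $D(\omega^j,|\omega|^j/2)$, and
\[
|\psi_{j\nu}|\le C|\omega|^{-j}\exp(-\sigma b^j),
\]
where $C$ is independent of $j$. The area integral
\[
\Psi_{j\nu}(z)=\frac1\pi\int_\C\frac{\psi_{j\nu}(\zeta)}{z-\zeta}\,dA(\zeta)
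\]
therefore satisfies $\bar\partial\Psi_{j\nu}=\psi_{j\nu}$ and $|\Psi_{j\nu}|\le C\exp(-\sigma b^j)$ in $\C$. Hence $\Psi=\sum_{j\ge j_0}\sum_\nu\Psi_{j\nu}$ converges uniformly, and $|\Psi|\le\frac12$ if $j_0$ is large. The continuous function
\[
f=H+g(1-\Psi)
\]
satisfies $\bar\partial f=0$ in the sense of distributions. So it is entire, and \eqref{fH} holds.
\end{proof}

If $z$ lies in a given compact subset of $\C\setminus\{0\}$ and $k$ is large, then
\begin{equation}\label{Hk}
H(\omega^kz)=\sum_{j\in\Z}\sum_\nu\exp(b^k\,b^jL_\nu)\,\chi_\nu(\omega^{-j}z),
\end{equation}
and only a fixed finite set of pairs $(j,\nu)$ contributes. We use this formula to estimate the derivatives of $f$ from above and $f$ itself from below.

\begin{lemma}\label{above}
Let $p\ge1$ and $\eps>0$. For all large $k$,
\[
b^{-k}\log^+|f^{(p)}(\omega^kz)|\le v^+(z)+3\eps,\;\;\text{for }1\le|z|\le|\omega|.
\]
\end{lemma}

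\begin{proof}
Let $D$ be a disc, with $0\notin\overline D$, on which $v^+$ varies by less than $\eps$, and put $M=\sup_Dv^+$. If $\chi_\nu(\omega^{-j}z)$ is not constant on $D$, then $b^jL_\nu<M$, by \eqref{grad} and \eqref{self}. So, by \eqref{fH}, \eqref{Hk} and Lemma~\ref{glemma}(b), there are constants $C_k$ such that
\[
|f(\omega^kz)-C_k|\le\exp(b^k(M+\eps)),\;\;\text{for }z\in D\text{ and large }k.
\]
Cauchy's estimate now gives the required bound on the concentric disc of half the radius. Finitely many of these smaller discs cover the annulus.
\end{proof}

For the lower estimate, let $w_\nu=(L_\nu-v^+)^+$ in $\Omega_\nu$ and $w_\nu=0$ elsewhere, and put $w=\max_\nu w_\nu$. By Theorem~\ref{modelthm}, the function $w$ is continuous and is positive somewhere on each circle $|z|=t$, $1\le t\le|\omega|$.

\begin{lemma}\label{below}
Suppose that $k_n\to\infty$ and $t_n\to t\in[1,|\omega|]$. Then, for almost every~$\theta$,
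\[
\liminf_{n\to\infty}b^{-k_n}\log^+|f(\omega^{k_n}t_ne^{i\theta})|\ge v^+(te^{i\theta})+w(te^{i\theta}).
\]
\end{lemma}

\begin{proof}
Put $z=te^{i\theta}$ and $z_n=\omega^{k_n}t_ne^{i\theta}$. Let $\kappa(z)$ be the largest of the numbers $b^jL_\nu$ for which $\omega^{-j}z\in\supp\chi_\nu$, with $\kappa(z)=0$ if there are none. If $w_\nu(z)>0$, then $z\in K_\nu$, so $\kappa(z)\ge L_\nu$. Hence $\max\{v,\kappa\}\ge v^++w$, and it is enough to show that the lower limit is at least $\max\{v(z),\kappa(z)\}$. This is trivial if the maximum is $0$.

If $v(z)>\kappa(z)$, then $H(z_n)=O(\exp(b^{k_n}\kappa(z)))$, by \eqref{Hk}, whereas $\log|g(z_n)|\sim b^{k_n}v(z)$. So the lower limit equals $v(z)$, by \eqref{fH}.

If $\kappa(z)>v^+(z)$, choose a pair $(j,\nu)$ at which $\kappa(z)$ is attained. Then $\omega^{-j}z\in K_\nu$, by \eqref{self}, so $\chi_\nu=1$ near $\omega^{-j}z$. As all the terms of \eqref{Hk} are non-negative, $H(z_n)\ge\exp(b^{k_n}\kappa(z))$ for large $n$. So the lower limit is at least $\kappa(z)$, by \eqref{fH} and Lemma~\ref{glemma}(b).

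In the remaining case $v(z)=\kappa(z)>0$, so $z\in\omega^j\Omega_\nu$ and $v(z)=b^jL_\nu$, for some $j$ and $\nu$. Suppose that this happens, for a fixed pair $(j,\nu)$, on a set of $\theta$ of positive measure. Since $v$ is real analytic off $Z$ and tends to $-\infty$ at the points of $Z$, we must have $v=b^jL_\nu$ on the whole circle $|z|=t$. But this circle meets $\omega^j\Omega_\nu$ and is not contained in it, so it meets $\omega^j\partial\Omega_\nu$, where $v>b^jL_\nu$. This contradiction shows that the remaining case has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<\rho<1$ and let $f$ be given by Lemma~\ref{flemma}. Denote the means of $v^+$ and $w$ over $|z|=t$ by $V(t)$ and $W(t)$. These functions are continuous and $W$ is positive on $[1,|\omega|]$, so there exists $\eta>0$ such that $W\ge\eta(V+1)$ on this interval. For $p\ge1$, put
\[
T_p(r)=\frac1{2\pi}\int_0^{2\pi}\max_{1\le l\le p}\log^+|f^{(l)}(re^{i\theta})|\,d\theta\ \ge\ T(r,f^{(p)}).
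\]
Every sequence of radii tending to $\infty$ has a subsequence of the form $r_n=|\omega|^{k_n}t_n$, where $k_n\to\infty$, $t_n\in[1,|\omega|]$ and $t_n\to t$. By Lemmas~\ref{above} and~\ref{below} and Fatou's lemma,
\[
\limsup_{n\to\infty}b^{-k_n}T_p(r_n)\le V(t)\quad\text{and}\quad\liminf_{n\to\infty}b^{-k_n}T(r_n,f)\ge(1+\eta)V(t)+\eta.
\]
It follows that
\begin{equation}\label{final}
\liminf_{r\to\infty}\frac{T(r,f)}{T_p(r)}\ge1+\eta.
\end{equation}
Since $b^{k_n}\le r_n^\rho\le b^{k_n+1}$, it also follows that $T(r,f)/r^\rho$ has a positive lower limit. Finally, $T(r,f)=O(r^\rho)$, by \eqref{fH}, \eqref{Hk} and Lemma~\ref{glemma}(b). This proves the theorem when $\rho<1$.

If $\rho\ge1$, choose an integer $q>\rho$, let $f$ be the function constructed above for the order $\rho/q$, and put $F(z)=f(z^q)$. Then $T(r,F)=T(r^q,f)$. Also, $F^{(p)}(z)$ is a linear combination of $f'(z^q),\ldots,f^{(p)}(z^q)$ with polynomial coefficients, so
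\[
T(r,F^{(p)})\le T_p(r^q)+O(\log r).
\]
By \eqref{final}, the function $F$ has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{upperproof}

We shall find radii $r$ near which $f'$ has few zeros, and show that on most rays the value of $|f'|$ at radius $r$ is almost as large as any earlier value. We can then integrate along the rays. Below, $C_0,C_1,C_2$ are positive absolute constants, and $\lambda_0$ is taken to be small in terms of them.

\begin{proof}[Proof of Theorem~\ref{upper}]
First we replace $f'$ by a polynomial, in the manner of Kjellberg~\cite{K60}. Write $f'(z)=Az^pG(z)$, where $G(0)=1$. The lower order of $G$ is less than $\lambda$, so its maximum modulus satisfies $\log M(2R,G)=o(R^\lambda)$ as $R\to\infty$ through some sequence. For large $R$ in this sequence, put
\[
P(z)=\prod_{|\zeta|\le R}\Big(1-\frac z\zeta\Big)\quad\text{and}\quad Q(z)=Az^pP(z),
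\]
where $\zeta$ runs through the zeros of $G$, with multiplicity. By Jensen's formula, $\deg Q\le R^\lambda$. Since $|P|\ge1$ on $|z|=2R$, we have $|G/P|\le M(2R,G)$ in $D(0,2R)$. Also, $G/P$ has no zeros in $D(0,R)$ and equals $1$ at the origin. As $\lambda<1/2$, the Borel--Carath\'eodory inequality gives
\begin{equation}\label{fQ}
\log|f'(z)/Q(z)|=o(1),\;\;\text{uniformly for }|z|\le R^{1/2}.
\end{equation}
In particular, $f'$ has infinitely many zeros, because it is not a polynomial.

Next we choose the radius. Let $\nu(x)$ be the number of zeros of $Q$ in $|z|\le e^x$. The non-decreasing function $\phi=\log^+\nu$ has total increase at most $\lambda\log R$. Put $\eps=C_0\lambda$, where we may assume that $\eps\le1/4$. If $C_0$ is large enough, then by the Hardy--Littlewood maximal inequality for the measure $d\phi$ there exists $r=e^x\in[R^{1/4},R^{1/2}]$ such that
\[
\phi(x+s)-\phi(x-s)\le\eps s,\;\;\text{for }s>0.
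\]
Put $n=\nu(x)$, so $n\ge3$ if $R$ is large. Then $\nu(x-2)\ge n/2$ and $\nu(x+s)\le ne^{\eps s}$. Moreover,
\begin{equation}\label{count}
\nu(x+s)-\nu(x-s)\le\eps s\,ne^{\eps s},\;\;\text{for }s>0.
\end{equation}
Indeed, if $\nu(x-s)\ge1$, then the left side is at most $(1-e^{-\eps s})\nu(x+s)$, and otherwise $\eps s\ge\log n\ge1$. By \eqref{count}, $Q$ has no zeros of modulus $r$.

Let $|z|=r$ and $0\le t\le1$. If $\zeta$ is a zero of $Q$ and $y=\zeta/z$, then
\[
\log\Big|\frac{tz-\zeta}{z-\zeta}\Big|=\log\Big|1-\frac{1-t}{1-y}\Big|\le\frac{1-t}{|1-y|}.
\]
When $|y|\le e^{-2}$ we have the better estimate
\[
\log\Big|\frac{tz-\zeta}{z-\zeta}\Big|\le\frac12\Big(\frac{|t-y|^2}{|1-y|^2}-1\Big)=-\frac{(1-t)(1+t-2\re y)}{2|1-y|^2}\le-\frac{1-t}4.
\]
At least $n/2$ of the zeros are of this second kind, so
\begin{equation}\label{ray}
\log\Big|\frac{Q(tz)}{Q(z)}\Big|\le(1-t)\Big(I(z)-\frac n8\Big),\;\;\text{where }I(z)=\sum_{|\zeta|>r/e^2}\frac1{|1-\zeta/z|}.
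\end{equation}

Put $d(\zeta)=\big|\log|\zeta/r|\big|$, let $0<\delta\le1/2$, and write $I=I_1+I_2$, where $I_1$ contains the terms with $d(\zeta)\ge\delta$. Each term of $I$ is at most $e^2/(e^{d(\zeta)}-1)$, so \eqref{count} gives
\[
I_1(z)\le e^2\eps n\int_\delta^\infty\frac{se^{s/4}e^s}{(e^s-1)^2}\,ds\le C_1\eps n\log\frac1\delta.
\]
We take $\delta=\exp(-1/(8C_1\eps))$, which is at most $1/2$ if $\lambda_0$ is small. Then $I_1\le n/8$, and \eqref{fQ} and \eqref{ray} show that, for large $R$,
\begin{equation}\label{integrate}
|f(z)|\le|f(0)|+r\max_{0\le t\le1}|f'(tz)|\le|f(0)|+2r|f'(z)|e^{I_2(z)}.
\end{equation}

By the Cauchy--Schwarz inequality, the mean of $1/|1-\zeta/z|$ over $|z|=r$ is at most $\big|1-|\zeta/r|^2\big|^{-1/2}$, and this is at most $d(\zeta)^{-1/2}$ when $d(\zeta)\le1/2$. We split the zeros into the classes $2^{-j-1}\delta\le d(\zeta)<2^{-j}\delta$, $j\ge0$, and apply \eqref{count} to each class. This shows that the mean of $I_2$ over $|z|=r$ is at most $C_2\eps n\sqrt\delta$. So, by \eqref{integrate},
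\[
T(r,f)\le T(r,f')+C_2\eps n\sqrt\delta+O(\log r).
\]
Finally,
\[
n\le2\nu(x-2)\le N(r,0,f')\le T(r,f')+O(1),
\]
and $\log r=o(T(r,f'))$ because $f$ is transcendental. Letting $R\to\infty$, we obtain
\[
\beta(f)\le1+C_2\eps\sqrt\delta\le1+\exp\Big(-\frac1{16C_0C_1\lambda}\Big),
\]
provided that $C_0C_2\lambda_0\le1$. This is the required estimate.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AE} J. M. Anderson and V. Ya. Eiderman, Cauchy transforms of point masses: the logarithmic derivative of polynomials, {\it Ann. of Math. (2)} 163 (2006), 1057--1076.

\bibitem{F94} A. Fryntov, A counterexample concerning the maximum and minimum of a subharmonic function, {\it Proc. Amer. Math. Soc.} 122 (1994), 97--103.

\bibitem{H64} W. K. Hayman, {\it Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{H65} W. K. Hayman, On the characteristic of functions meromorphic in the plane and of their integrals, {\it Proc. London Math. Soc. (3)} 14a (1965), 93--128.

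\bibitem{HL} W. K. Hayman and E. F. Lingham, {\it Research problems in function theory}, fiftieth anniversary edition, Springer, 2019; draft at arXiv:1809.07200.

\bibitem{HM} W. K. Hayman and J. Miles, On the growth of a meromorphic function and its derivatives, {\it Complex Variables Theory Appl.} 12 (1989), 245--260.

\bibitem{K60} B. Kjellberg, On the minimum modulus of entire functions of lower order less than one, {\it Math. Scand.} 8 (1960), 189--197.

\bibitem{L93} J. K. Langley, On the deficiencies of composite entire functions, {\it Proc. Edinburgh Math. Soc. (2)} 36 (1993), 151--164.

\bibitem{T77} S. Toppila, On Nevanlinna's characteristic functions of entire functions and their derivatives, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.} 3 (1977), 131--134.

\end{thebibliography}

\end{document}
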